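\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[Chow ring of the moduli space of sheaves on plane quartics]{The Chow ring of the moduli space of sheaves on plane quartics, without wall-crossing}
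\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chow ring; Moduli space of sheaves; Kronecker modules; Poincar\'e duality}

\begin{abstract}
We give a short proof of Chung and Moon's presentation of the Chow ring of the moduli space of stable sheaves with Hilbert polynomial $4m+1$ on the projective plane. Ten of the eleven relations are checked on the two strata of Dr\'ezet and Maican. The last relation, and the completeness of the list, follow from a formula for all intersection numbers, which is forced by the fact that plane quartics form a $\PP^{14}$. The proof uses no wall-crossing, no blow-up and no computer algebra.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}
Let $\rM$ be the moduli space of stable sheaves on $\PP^2$ with Hilbert polynomial $4m+1$. For curves of degree at most three, the analogous fine moduli spaces are projective spaces or projective bundles over the plane (\cite{LP93}). Thus $\rM$ is the first case in which the Chow ring is not given by a standard formula.

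Chung and Moon determined this ring in \cite{CM17}. Using Bridgeland wall-crossing and elementary modifications of stable pairs, they showed that $\rM$ and a projective bundle $\rQ$ over a Kronecker moduli space $\rN$ have a common smooth blow-up. They then found $\rA^*(\rM)$ as a subring of the Chow ring of that blow-up, and obtained its presentation with Macaulay2.

Iena gave other proofs of the blow-up description (\cite{Ien18}). Kononov, Pi and Shen corrected a misprint in the presentation and rewrote it in terms of the tautological generators of \cite{PS23} (\cite[Section 2]{KPS23}). Kononov, Lim, Moreira and Pi recovered the ring independently, within a general theory of Mumford-type relations and Virasoro operators which also reaches degree five (\cite{KLMP24}). Their calculation is carried out by computer as well.

In this paper we derive the presentation by hand, without describing how $\rM$ is obtained from $\rQ$.

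\subsection{Main result}
Let $S=\QQ[\alpha,\beta,x,y,z]$, with $\alpha,\beta$ in degree $1$ and $x,y,z$ in degree $2$.

\begin{theorem}[Chung--Moon]\label{thm:main}
There is an isomorphism of graded rings $\rA^*(\rM)\cong S/\langle r_1,\dots,r_{11}\rangle$, where
\begin{align*}
r_1&=xz-yz,\qquad r_2=\beta^2z-3yz-9z^2,\qquad r_3=3\alpha^2z-\alpha\beta z+yz,\\
r_4&=\beta^2y-3y^2-9yz,\qquad r_5=\beta^2x-xy-3y^2-3\alpha\beta z-9yz+9z^2,\\
r_6&=\beta^4+3x^2-9xy-3y^2-54yz-81z^2,\qquad r_7=\beta yz+9\alpha z^2-3\beta z^2,\\
r_8&=2\beta xy-3\beta y^2-9\alpha yz-27\alpha z^2+9\beta z^2,\\
r_9&=3\beta x^2-7\beta y^2-36\alpha yz-108\alpha z^2+36\beta z^2,\\
r_{10}&=\alpha^{12}+3\alpha^{11}\beta+3\alpha^{10}(\beta^2+2x-y)+\alpha^9(-\beta^3+12\beta x+2\beta y)\\
&\quad+3\alpha^8(9x^2-16xy+17y^2)+28\alpha^7\beta y^2+56\alpha^6y^3+201\alpha\beta z^5-19yz^5-613z^6,\\
r_{11}&=6\alpha^{10}xy-12\alpha^{10}y^2-10\alpha^9\beta y^2-45\alpha^8y^3-104\alpha\beta z^6+2yz^6+310z^7.
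\end{align*}
\end{theorem}

The term $17y^2$ in $r_{10}$ is misprinted as $27y^2$ in the statement in \cite{CM17}. The form above is that of \cite[Theorem 2.1]{KPS23}, and Remark \ref{rem:typo} shows that the correction is necessary.

\subsection{Idea of proof}
By Dr\'ezet and Maican (\cite{DM11}), $\rM$ is the disjoint union of an open subset $U$ of $\rQ$ and the universal quartic $\cC_4$. We define the five generators by Chern classes of the universal sheaf. Their restrictions to the strata are given by two explicit homomorphisms
\[
\sigma:S\to\rA^*(\rQ),\qquad \tau:S\to\QQ[\eta,k]/\langle k^3\rangle .
\]
The class $z$ is a nonzero multiple of $[\cC_4]$. By excision, a class of degree at most $13$ is determined by its two restrictions. This gives $r_1,\dots,r_{10}$.

In higher degrees one needs to know how the strata fit together. The point of this paper is that this information is a single number. Indeed, multiples of $z$ can be integrated on $\cC_4$, and modulo $z,r_1,\dots,r_{10}$ the degree $17$ part of $S$ is spanned by $\alpha^{15}y$. Since $\alpha$ is pulled back from $|\cO_{\PP^2}(4)|=\PP^{14}$, the missing number $\int_\rM\alpha^{15}y$ is zero. We obtain the following formula, in which $[k^2]$ means that we set $\eta=1$ and take the coefficient of $k^2$.

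\begin{proposition}[Proposition \ref{prop:integral}]
There is a constant $\mu\ne0$ such that for every $f\in S$ of degree $17$,
\[
\int_\rM f=\mu\Big(\int_\rQ\sigma(f)+[k^2]\,(1+k)(1+4k)\,\tau(f)\Big).
\]
\end{proposition}

Poincar\'e duality on $\rM$ then gives $r_{11}$, and Poincar\'e duality on $\rQ$ shows that there are no further relations. The complement $\rQ\setminus U$, the normal bundles, and the Betti numbers of $\rM$ are never needed.

Apart from the basic properties of the moduli spaces, we quote three results: Theorems \ref{thm:markman}, \ref{thm:ES} and \ref{thm:DM}. All three precede \cite{CM17} and are also quoted there. The general techniques are not new. Detecting classes on strata by means of a non-zero-divisor goes back to Atiyah and Bott (\cite{AB83}). Relations on quiver moduli are derived from stability in \cite{ES89,Fra15}. The class $[\cC_4]$ is expressed through the universal sheaf in \cite{KPS23}. Relations coming from the linear system, and Poincar\'e duality as a way to complete a list of relations, both appear in \cite{KLMP24}.

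\subsection{Organization of this paper}
Section \ref{sec:moduli} recalls the moduli spaces and the quoted results. Section \ref{sec:NQ} computes the Chow rings of $\rN$ and $\rQ$. In Section \ref{sec:gen} we define the generators and prove the first ten relations. Section \ref{sec:M} proves the integration formula and Theorem \ref{thm:main}.

\subsection*{Notation}
Varieties are complex and Chow rings have rational coefficients. We write $\PP^2=\PP V$ with $\dim V=3$. Projective bundles parametrize lines. The degree $d$ part of $S$ is $S_d$, and
\[
J_0=\langle r_1,\dots,r_{10}\rangle\subset S .
\]

\section{Relevant moduli spaces}\label{sec:moduli}

\subsection{The moduli space of sheaves}
By Le Potier (\cite{LP93}), $\rM$ is a smooth irreducible projective variety of dimension $17$ with a universal sheaf, and the Fitting support defines a morphism $\rM\to|\cO_{\PP^2}(4)|=\PP^{14}$. The next statement is a case of a general theorem on moduli of sheaves on rational Poisson surfaces.

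\begin{theorem}[{\cite[Theorem 2]{Mar07}}]\label{thm:markman}
The cycle map $\rA^*(\rM)\to\rH^*(\rM,\QQ)$ is an isomorphism. In particular, the intersection pairing on $\rA^*(\rM)$ is perfect.
\end{theorem}

\subsection{The moduli space of Kronecker modules}
Consider linear maps $\phi:F\otimes V\to E$ with $\dim F=2$ and $\dim E=3$, that is, $3\times2$ matrices of linear forms. Such a map is \emph{stable} if
\begin{enumerate}
\item[(a)] $\dim\phi(v\otimes V)\ge2$ for every nonzero $v\in F$, and
\item[(b)] $\phi$ is surjective.
\end{enumerate}
These conditions imply that
\begin{enumerate}
\item[(c)] the three maximal minors of $\phi$ are linearly independent.
\end{enumerate}
Otherwise, in a suitable basis of $E$, some $2\times2$ block has zero determinant. A linear space of singular $2\times2$ matrices has a common kernel or a common image. Hence, in suitable bases, the block has a zero column or a zero row, contradicting (a) or (b).

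The moduli space $\rN$ of stable maps $\phi$ is a smooth projective sixfold with a universal map $\cF\otimes V\to\cE$. As the ranks of $\cE$ and $\cF$ differ by one, we may twist both by a line bundle so that $\det\cE\cong\det\cF$.

\begin{theorem}[{\cite[Theorems 4.4, 6.9, 7.8]{ES89}}]\label{thm:ES}
The cycle map of $\rN$ is an isomorphism, and $\rA^*(\rN)$ is generated by the Chern classes of $\cE$ and $\cF$. Its graded pieces have dimensions $1,1,3,3,3,1,1$.
\end{theorem}

By (c), the universal map $\cF\boxtimes\cO(1)\to\cE\boxtimes\cO(2)$ on $\rN\times\PP^2$ is injective on each fiber. Let $\cW$ be its cokernel. The direct image $\cU$ of $\cW$ on $\rN$ is a vector bundle of rank $12$, with
\begin{equation}\label{eq:U}
0\to\cF\otimes V^*\to\cE\otimes\Sym^2V^*\to\cU\to0 .
\end{equation}
Let $p:\rQ=\PP(\cU)\to\rN$ be the projection. A point of $\rQ$ is represented by a map $\psi:\cO\oplus\cO(1)^2\to\cO(2)^3$, obtained by adding a column of quadrics to $\phi$.

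\subsection{The two strata}
Let $\cC_4=\{(q,X)\mid q\in X\}\subset\PP^2\times\PP^{14}$ be the universal quartic. Let $k$ and $\eta$ be the hyperplane classes of $\PP^2$ and $\PP^{14}$. Since $\cC_4$ is the projective bundle of $\ker(\Sym^4V^*\otimes\cO\to\cO(4))$ over $\PP^2$,
\begin{equation}\label{eq:AC}
\rA^*(\cC_4)=B/\langle\theta\rangle,\qquad B=\QQ[\eta,k]/\langle k^3\rangle,\qquad\theta=\eta^{14}-4k\eta^{13}+16k^2\eta^{12}.
\end{equation}
Since $\cC_4$ is also a divisor of class $\eta+4k$, every $h\in B$ of degree $15$ satisfies
\begin{equation}\label{eq:intC}
\int_{\cC_4}h=[k^2]\,(1+4k)h .
\end{equation}

\begin{theorem}[{\cite[Sections 1.1 and 3]{DM11}}]\label{thm:DM}
Let $U\subset\rQ$ be the open set where $\det\psi\ne0$.
\begin{enumerate}
\item Sending $\psi$ to the cokernel of its transpose $\cO(-2)^3\to\cO\oplus\cO(-1)^2$ identifies $U$ with an open subset of $\rM$.
\item The map $j:\cC_4\to\rM$, $(q,X)\mapsto I_{q,X}(1)$, identifies $\cC_4$ with $\rM\setminus U$.
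\end{enumerate}
\end{theorem}

In \cite{DM11}, item (1) is formulated for the Hilbert polynomial $4m+3$. The duality isomorphism recalled there transposes the resolutions and gives the form above.

\section{Chow rings of $\rN$ and $\rQ$}\label{sec:NQ}

The two presentations in this section are those of \cite[Sections 4 and 5.1]{CM17}. We prove them directly. Throughout the section,
\[
\beta=c_1(\cE)=c_1(\cF),\quad x=c_2(\cE),\quad y=c_2(\cF),\quad b=c_3(\cE),\quad\alpha=c_1(\cO_\rQ(1)).
\]

\subsection{Chow ring of $\rN$}

\begin{proposition}\label{prop:N}
The ring $\rA^*(\rN)$ is the quotient of $\QQ[\beta,x,y]$ by the relations
\begin{gather}
\beta^2y=3y^2,\qquad\beta^2x=xy+3y^2,\qquad\beta^4=-3x^2+9xy+3y^2,\label{eq:N4}\\
2\beta xy=3\beta y^2,\qquad3\beta x^2=7\beta y^2.\label{eq:N5}
\end{gather}
\end{proposition}

\begin{proof}
Each of (a), (b), (c) gives two identities. On $\PP(\cF)$, the class $t=c_1(\cO(1))$ satisfies $t^2+\beta t+y=0$, so the Chern classes of $\cE(1)$ are $\beta+3t$, $x-3y-\beta t$ and $b+(x-y)t$. By (a), the map $V\otimes\cO\to\cE(1)$ has rank at least $2$ everywhere. The Porteous formula (\cite[Theorem 14.4]{Ful98}) gives
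\[
(x-3y-\beta t)^2-(\beta+3t)(b+(x-y)t)=0 .
\]
Comparing coefficients in the basis $t,1$, we get
\begin{equation}\label{eq:a}
3b=4\beta y-\beta^3,\qquad\beta b=x^2-3xy+6y^2-\beta^2y .
\end{equation}
By (b), $c(\cF)^3/c(\cE)$ is the total Chern class of a bundle of rank $3$. Therefore
\[
(1+\beta+y)^3=(1+\beta+x+b)\big(1+2\beta+(\beta^2-x+3y)+(3\beta y-\beta x-b)\big).
\]
Degree $4$ gives the first identity below. Given that, degree $5$ gives the second:
\begin{equation}\label{eq:b}
\beta b=x^2-3xy+3y^2,\qquad2bx=3by .
\end{equation}
By (c), the minors embed $\cE\cong\wedge^2\cE^*\otimes\det\cF$ as a subbundle of $\Sym^2V^*\otimes\cO$. The quotient has rank $3$, so
\[
1=(1+\beta+x+b)\big(1-\beta+(\beta^2-x)-(\beta^3-2\beta x+b)\big).
\]
In degrees $4$ and $5$ this says
\begin{equation}\label{eq:c}
\beta^4-3\beta^2x+x^2+2\beta b=0,\qquad\beta^2b-2bx-\beta^3x+2\beta x^2=0 .
\end{equation}

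The two expressions for $\beta b$ give $\beta^2y=3y^2$. Multiplying $3b=4\beta y-\beta^3$ by $\beta$ gives the formula for $\beta^4$, and then the first identity of \eqref{eq:c} gives the one for $\beta^2x$. Multiplying $3b=4\beta y-\beta^3$ by $y$ and by $x$ gives $3by=\beta y^2$ and $bx=\beta xy-\beta y^2$. Now the second identities of \eqref{eq:b} and \eqref{eq:c} become \eqref{eq:N5}.

Let $R$ be the ring defined by \eqref{eq:N4} and \eqref{eq:N5}. It surjects onto $\rA^*(\rN)$ by Theorem \ref{thm:ES} and \eqref{eq:a}. In degrees $0$ to $3$ its dimensions are $1,1,3,3$. The space $R_4$ is spanned by $x^2,xy,y^2$, and $R_5=\beta R_4$ by $\beta y^2$. Multiplying \eqref{eq:N5} by $\beta$ and the formula for $\beta^4$ by $x$, we find
\[
xy^2=\tfrac32y^3,\qquad x^2y=\tfrac52y^3,\qquad x^3=\tfrac92y^3 .
\]
So $y^3$ spans $R_6$. Finally, $0=y(3\beta x^2-7\beta y^2)=\frac12\beta y^3$, and hence $2xy^3=3y^4=\beta^2y^3=0$. Thus $R$ vanishes in degrees $7$ and $8$, and so in all higher degrees. By the dimensions in Theorem \ref{thm:ES}, $R=\rA^*(\rN)$.
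\end{proof}

Let $\int_\rN$ be the linear form on $\rA^6(\rN)$ with $\int_\rN y^3=2$, and put $\int_\rQ=\int_\rN p_*$. (These are the usual degrees by \cite[Table 2]{Tjo98}, but we do not need this.) The relations above give the following values.
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
&y^3&xy^2&x^2y&x^3&\beta^2y^2&\beta^2xy\\ \hline
\int_\rN&2&3&5&9&6&9
\end{array}
\end{equation}

\subsection{Chow ring of $\rQ$}
Let $\sigma:S\to\rA^*(\rQ)$ send $\alpha,\beta,x,y$ to the classes of the same names, and $z$ to $0$.

\begin{proposition}\label{prop:Q}
The map $\sigma$ is surjective with kernel $J_0+\langle z\rangle$. The intersection pairing on $\rA^*(\rQ)$ is perfect.
\end{proposition}

\begin{proof}
Put $f=c(\cF)=1+\beta+y$, $w=x-y$ and $\delta=c(\cE)-f=w+b$. Since $\delta^4=0$, sequence \eqref{eq:U} gives
\[
c(\cU)=(f+\delta)^6/f^3=f^3+6f^2\delta+15f\delta^2+20\delta^3 .
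\]
By the identities of the previous subsection, the classes $c_i=c_i(\cU)$ are
\begin{align*}
c_1&=3\beta,\qquad c_2=3\beta^2+3y+6w=3(\beta^2+2x-y),\\
c_3&=\beta^3+6\beta y+6(2\beta w+b)=-\beta^3+12\beta x+2\beta y,\\
c_4&=3\beta^2y+3y^2+6(\beta^2w+2yw+2\beta b)+15w^2=3(9x^2-16xy+17y^2),\\
c_5&=3\beta y^2+6(2\beta yw+\beta^2b+2yb)+15(\beta w^2+2wb)\\
&=\big(3+6(1+\tfrac56+\tfrac23)+15(\tfrac13+\tfrac13)\big)\beta y^2=28\beta y^2,\\
c_6&=y^3+6(y^2w+2\beta yb)+15(yw^2+2\beta wb+b^2)+20w^3\\
&=\big(1+6(\tfrac12+2)+15(\tfrac12+1+\tfrac12)+20\cdot\tfrac12\big)y^3=56y^3 .
\end{align*}
Now set $z=0$. Then $r_{10}$ becomes the projective bundle relation $\sum_ic_i\alpha^{12-i}$. The polynomials $r_4,r_5,r_6,r_8,r_9$ become the relations of Proposition \ref{prop:N}, and $r_1,r_2,r_3,r_7$ become zero. Both claims follow from the projective bundle formula (\cite[Example 8.3.4]{Ful98}) and Theorem \ref{thm:ES}.
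\end{proof}

Write $c(\cU)^{-1}=\sum s_i$, so that $p_*\alpha^{11+i}=s_i$. We have
\begin{equation}\label{eq:s}
s_1=-3\beta,\qquad s_2=6\beta^2-6x+3y,\qquad s_4=c_1^4-3c_1^2c_2+c_2^2+2c_1c_3-c_4 .
\end{equation}

\begin{lemma}\label{lem:15}
We have $\int_\rQ\alpha^{15}y=15$.
\end{lemma}

\begin{proof}
In a multiple of $y$ we may replace $\beta^2$ by $3y$, hence $c_2$ by $6(x+y)$ and $c_3$ by $\beta(12x-y)$. So
\begin{align*}
ys_4&=y\big(729y^2-486y(x+y)+36(x+y)^2+18y(12x-y)-c_4\big)\\
&=9x^2y-150xy^2+210y^3 .
\end{align*}
By \eqref{eq:table}, its integral is $45-450+420=15$.
\end{proof}

\section{Generators and their restrictions to the strata}\label{sec:gen}

\subsection{Generators}
Consider a flat family of sheaves in $\rM$ over a smooth variety $T$. Its class in $\mathrm K(T\times\PP^2)$ can be written uniquely as
\[
K_0+K_1\cdot[\cO_{\PP^2}(-1)]-K_2\cdot[\cO_{\PP^2}(-2)],\qquad K_i\in\mathrm K(T).
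\]
The Hilbert polynomial forces $K_0,K_1,K_2$ to have ranks $1,2,3$. Hence exactly one twist of the family by a line bundle on $T$ satisfies $\det K_1\cong\det K_2$. We call this twist \emph{normalized}. Every normalized family is the pull-back of the normalized universal sheaf.

\begin{definition}
Using the normalized universal sheaf, define $\pi:S\to\rA^*(\rM)$ by
\begin{gather*}
\pi(\alpha)=c_1(K_0),\qquad\pi(\beta)=-c_1(K_2),\qquad\pi(z)=c_2(K_0),\\
\pi(x+3z)=c_2(K_2),\qquad\pi(y+3z)=c_2(K_1).
\end{gather*}
Define a surjection $\tau:S\to B$ by
\[
\tau(\alpha)=\eta,\quad\tau(\beta)=3(\eta-k),\quad\tau(x)=\tau(y)=-3k\eta,\quad\tau(z)=\eta^2-k\eta+k^2 .
\]
\end{definition}

\begin{lemma}\label{lem:restrict}
For $f\in S$ we have $\pi(f)|_U=\sigma(f)|_U$ and $j^*\pi(f)=\tau(f)\bmod\theta$. Moreover, $\pi(\alpha)^{15}=0$.
\end{lemma}

\begin{proof}
On $\rQ\times\PP^2$, pull back the extension $0\to\cF\boxtimes\cO(1)\to\cE\boxtimes\cO(2)\to\cW\to0$ along the tautological map $\cO_\rQ(-1)\to\cW$. We get an extension $\cA$ of $\cO_\rQ(-1)$ by $\cF\boxtimes\cO(1)$ and a map $\Psi:\cA\to\cE\boxtimes\cO(2)$, whose fibers are the maps $\psi$. Over $U$ the transpose of $\Psi$ is injective on each fiber, so its cokernel is a flat family. This family induces the inclusion $U\subset\rM$, and it has
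\[
K_0=\cO_\rQ(1),\qquad K_1=\cF^*,\qquad K_2=\cE^* .
\]
It is normalized, which proves the first claim.

The Fitting support of this family is cut out by $\det\Psi$, a section of $\cO_\rQ(1)\boxtimes\cO(4)$. So $\pi(\alpha)$ agrees on $U$ with the pull-back of the hyperplane class of $\PP^{14}$. They agree on $\rM$ because $\rM\setminus U$ has codimension two. Thus $\pi(\alpha)^{15}=0$.

On $\cC_4$, let $\cD=\ker(V^*\otimes\cO\to\cO(k))$ be the bundle of linear forms vanishing at $q$. Let $\Gamma\subset\cC_4\times\PP^2$ be the graph of $(q,X)\mapsto q$. The family $I_{q,X}(1)$ is the cokernel of $\cO(-\eta)\boxtimes\cO(-3)\to I_\Gamma(1)$, and we have the Koszul resolution
\[
0\to\cO(-k)\boxtimes\cO(-1)\to\cD\boxtimes\cO\to I_\Gamma(1)\to0 .
\]
Use $[\cO(-3)]=3[\cO(-2)]-3[\cO(-1)]+[\cO]$, and twist by $\cO(k)$. Since $\cD(k)\cong\cD^*$, we get the normalized family, with
\[
K_0=\cD^*-\cO(k-\eta),\qquad K_1=3\,\cO(k-\eta)-\cO,\qquad K_2=3\,\cO(k-\eta).
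\]
Hence $c(K_1)=c(K_2)=(1+k-\eta)^3$ and
\[
c(K_0)=\frac{1+k+k^2}{1+k-\eta}=1+\eta+(\eta^2-k\eta+k^2)+\cdots .
\]
These give the values which define $\tau$.
\end{proof}

\subsection{The first ten relations}

\begin{lemma}\label{lem:algebra}
We have $J_0=\ker\sigma\cap\ker\tau$ and $\tau(r_{11})=-2\theta$.
\end{lemma}

\begin{proof}
The kernel of $\tau$ is generated by
\[
x-y,\qquad\beta^2-3y-9z,\qquad3\alpha^2-\alpha\beta+y,\qquad\beta y+9\alpha z-3\beta z .
\]
Indeed, with $\eta=\alpha$ and $k=\alpha-\beta/3$, the first three eliminate $x,y,z$ by the formulas defining $\tau$, and the fourth then becomes $9k^3$. Therefore
\begin{equation}\label{eq:zker}
z\cdot\ker\tau=\langle r_1,r_2,r_3,r_7\rangle .
\end{equation}

To evaluate $\tau$ on the other $r_i$, which are homogeneous, we may set $\eta=1$. So we work in $\QQ[k]/\langle k^3\rangle$, with
\[
\alpha=1,\qquad\beta=3-3k,\qquad x=y=-3k,\qquad z=1-k+k^2=(1+k)^{-1}.
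\]
Since $\beta^2=3y+9z$, we get $r_4=0$ and $r_6=\beta^4-(3y+9z)^2=0$. Also
\[
r_5=-y^2+3z(3z-\beta)=-9k^2+9k^2=0,\qquad\tfrac14r_9=r_8=-27k^2+27kz(1-z)=0 .
\]
In the last two polynomials we collect the terms without $z$, and factor $z^5$, respectively $z^6$, out of the others:
\begin{align*}
r_{10}&=(10-117k+1098k^2)+(1-5k+15k^2)(-10+67k-613k^2)=0,\\
r_{11}&=-324k^2+(1-6k+21k^2)(-2-4k+310k^2)=-2(1-4k+16k^2).
\end{align*}
So $\tau(r_{11})=-2\theta$, and $J_0\subset\ker\sigma\cap\ker\tau$ by Proposition \ref{prop:Q}.

Conversely, let $\sigma(f)=0$ and $\tau(f)=0$. By Proposition \ref{prop:Q}, $f\equiv zg\bmod J_0$ for some $g$. Then $\tau(z)\tau(g)=0$. As $\tau(z)$ is monic in $\eta$, it is not a zero divisor in $B$. Hence $\tau(g)=0$, and $zg\in J_0$ by \eqref{eq:zker}.
\end{proof}

\begin{proposition}\label{prop:ten}
The map $\pi$ is surjective and $\pi(J_0)=0$. There is a rational number $\mu\ne0$ such that
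\begin{equation}\label{eq:push}
\pi(zg)=\mu\,j_*j^*\pi(g)\qquad\text{for all }g\in S .
\end{equation}
\end{proposition}

\begin{proof}
Consider the excision sequence
\[
\rA^{d-2}(\cC_4)\xrightarrow{\;j_*\;}\rA^d(\rM)\longrightarrow\rA^d(U)\longrightarrow0 .
\]
By Lemma \ref{lem:restrict}, $\pi(z)$ vanishes on $U$, so $\pi(z)=\mu[\cC_4]$ for some $\mu$. We have $\mu\neq0$ because $j^*\pi(z)\ne0$. The projection formula gives \eqref{eq:push}. Since $j^*\pi$ is surjective, the image of $j_*$ is $\pi(zS)$. Since $S\to\rA^*(\rQ)\to\rA^*(U)$ is surjective too, so is $\pi$.

Let $i\le10$. Then $\pi(r_i)$ vanishes on $U$, so $\pi(r_i)=\pi(zg)$ for some homogeneous $g$ with $\deg zg=\deg r_i\le12$. Applying $j^*$ and Lemma \ref{lem:algebra}, we get $\tau(z)\tau(g)\in\langle\theta\rangle$. But $\theta$ has degree $14$, so $\tau(z)\tau(g)=0$ and $\tau(g)=0$. By \eqref{eq:push}, $\pi(r_i)=0$.
\end{proof}

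\section{Chow ring of $\rM$}\label{sec:M}

\begin{proposition}\label{prop:integral}
For every $f\in S_{17}$,
\begin{equation}\label{eq:integral}
\frac1\mu\int_\rM\pi(f)=\int_\rQ\sigma(f)+[k^2]\,(1+k)(1+4k)\,\tau(f).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:15}, $\alpha^{15}y$ spans $\rA^{17}(\rQ)$. So Proposition \ref{prop:Q} gives
\[
S_{17}=(J_0)_{17}+zS_{15}+\QQ\,\alpha^{15}y .
\]
On $J_0$ all three terms of \eqref{eq:integral} vanish. For $f=zg$, both sides equal $\int_{\cC_4}\tau(g)$, by \eqref{eq:push}, \eqref{eq:intC} and the identity $(1+k)\tau(z)=1$ at $\eta=1$. For $f=\alpha^{15}y$, the left side is zero by Lemma \ref{lem:restrict}, and the right side is
\[
15+[k^2]\,(1+5k+4k^2)(-3k)=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:ten}, it remains to show that $\pi(r_{11})=0$ and that $\ker\pi\subset J_0+\langle r_{11}\rangle$.

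For the first claim, by Theorem \ref{thm:markman} it suffices to check that $\int_\rM\pi(r_{11}g)=0$ for the ten monomials $g$ of degree $3$. At $\eta=1$ we have $(1+4k)\tau(r_{11})=-2$, so \eqref{eq:integral} reads
\begin{equation}\label{eq:r11}
\frac1\mu\int_\rM\pi(r_{11}g)=\int_\rQ\sigma(r_{11}g)-2\,[k^2]\,(1+k)\tau(g).
\end{equation}
Write $\sigma(r_{11})=\alpha^{10}u-10\alpha^9\beta y^2-45\alpha^8y^3$, where $u=6xy-12y^2$. By \eqref{eq:N5} and \eqref{eq:table}, we have $\beta u=-3\beta y^2$, and the integrals of $\beta^2u$, $xu$, $yu$ over $\rN$ are $-18$, $-6$, $-6$. By \eqref{eq:s}, the classes $p_*(\alpha^i\sigma(r_{11}))$ for $i=0,1,2,3$ are
\[
0,\qquad u,\qquad s_1u-10\beta y^2=-\beta y^2,\qquad s_2u-10s_1\beta y^2-45y^3 ,
\]
and the last has integral $-90+180-90=0$. This gives the first row of the table below. The second row is read off from the definition of $\tau$.
\[
\renewcommand{\arraystretch}{1.3}
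\begin{array}{c|ccccccc}
g&\alpha^3&\alpha^2\beta&\alpha\beta^2&\beta^3&\alpha x,\ \alpha y&\beta x,\ \beta y&\alpha z,\ \beta z\\ \hline
\int_\rQ\sigma(r_{11}g)&0&-6&-18&0&-6&0&0\\
{[k^2]}\,(1+k)\tau(g)&0&-3&-9&0&-3&0&0
\end{array}
\]
In every column \eqref{eq:r11} vanishes. Thus $\pi(r_{11})=0$.

For the second claim, let $f\in\ker\pi$ be homogeneous. Restricting to $\cC_4$, we see that $\tau(f)$ is a multiple of $\theta=-\frac12\tau(r_{11})$. Since $\tau$ is surjective, we may subtract a multiple of $r_{11}$ from $f$ and assume that $\tau(f)=0$. Then \eqref{eq:integral} gives $\int_\rQ\sigma(f)\sigma(g)=0$ for every $g$ of complementary degree. By Proposition \ref{prop:Q}, $\sigma(f)=0$ (this is automatic if $\deg f>17$). Hence $f\in\ker\sigma\cap\ker\tau=J_0$ by Lemma \ref{lem:algebra}.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:ten} shows that a class of degree at most $13$ is determined by its restrictions to $U$ and $\cC_4$. The generators of Chung and Moon have the same restrictions as ours (\cite[Sections 6 and 7.1]{CM17}), so they are the same classes. In particular, their equality $z=[\cC_4]$ says that $\mu=1$. We have not used this.
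\end{remark}

\begin{remark}\label{rem:typo}
Let $R'$ be the ring obtained with $27y^2$ in place of $17y^2$, that is, with $r_{10}$ replaced by $r_{10}'=r_{10}+30\alpha^8y^2$. We claim that $R'_{17}=0$, so that $R'$ cannot be $\rA^*(\rM)$. We have $\tau(r'_{10})=270k^2\eta^{10}$, and $k^2\eta^{13}$ spans $\rA^{15}(\cC_4)$. So $zR'_{15}=0$ by \eqref{eq:zker}. On the other hand, $\rA^*(\rN)[\alpha]/\langle r'_{10}|_{z=0}\rangle$ satisfies Poincar\'e duality with top degree $17$, because the relation is monic of degree $12$ in $\alpha$. The element $r_{11}|_{z=0}$ is nonzero in this ring, so the quotient $R'/\langle z\rangle$ by it vanishes in degree $17$ as well.
\end{remark}

\end{document}
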